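\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{OU}{Reduction theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bfc}{{\boldsymbol c}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}

\title{The Reduction of the Ohno Relation\\ and\\
Residues of Its Generating Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Okuda and Ueno reduced the Ohno relation to a subfamily by expanding its
generating functions, with multiple zeta values as coefficients, in those
of the subfamily. We give a short proof of their theorem which uses no
integrals and no polylogarithms. The residues of the generating functions
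satisfy a recursion of first order, and the expansion is obtained by
iterating it. The proof also gives a formula for the coefficients and shows
that the rational numbers in the theorem can be taken to be integers.
\end{abstract}

\section{Introduction}

\subsection{Definitions and examples}

This paper gives a simpler proof of the main theorem of Okuda and Ueno
\cite{OU} on the Ohno relation for multiple zeta values (MZVs).

An index is a nonempty finite sequence of positive integers. As in
\cite{H}, we encode an index $(k_1,\dots,k_n)$ with $k_1\ge2$ by a word in
two noncommuting letters,
\begin{equation}\label{eq.word}
 w=x^{k_1-1}y\dotsm x^{k_n-1}y=x^{a_1}y^{b_1}\dotsm x^{a_s}y^{b_s}
 \qquad(a_i,b_i\ge1).
\end{equation}
These words, which begin with $x$ and end with $y$, are called admissible.
In \cite{OU}, $w$ is written as the composition $(a_i,b_i)_{i=1}^s$. The
dual word $\tau w$ is obtained by reversing $w$ and exchanging $x$ and $y$.
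We write $v\prec w$ if $v\ne w$ is admissible or empty and is obtained by
lowering some of the exponents $a_i,b_i$, that is, by deleting letters.
This is the order of \cite[\S2.1]{OU}, with the empty word $\emptyset$ as
least element.

\begin{defn}
For $w$ as in \eqref{eq.word}, put
\begin{equation}\label{eq.f}
 f(w;\lambda):=\sum_{m_1>\dots>m_n>0}\ \prod_{i=1}^n
   \frac{1}{m_i^{k_i-1}(m_i-\lambda)},
 \qquad g(w;\lambda):=f(\tau w;\lambda).
\end{equation}
We give both the value $1$ on $\emptyset$ and extend them linearly over
$\Z[\lambda^{\pm1}]$. The MZV of $w$ is $\zeta(w):=f(w;0)$. For any index
$\bfc=(c_1,\dots,c_n)$, put
\begin{gather*}
 z_\bfc:=x^{c_1}y\,(x^{c_2-1}y-\lambda x^{c_2}y)\dotsm
                 (x^{c_n-1}y-\lambda x^{c_n}y),\\
 F(\bfc;\lambda):=f(z_\bfc;\lambda),\qquad
 G(\bfc;\lambda):=g(z_\bfc;\lambda).
\end{gather*}
\end{defn}

These are the functions $f,g,F,G$ of \cite{OU}. The Ohno relation \cite{O}
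is the equality of the Taylor coefficients of $f$ and $g$ at $\lambda=0$.
Its subfamily $F=G$ is the reduced Ohno relation.

The word $x^2y^2$ shows how $f$ is expanded in the $F$'s. From
\eqref{eq.f},
\[
 f(x^2y;\lambda)+f(xy^2;\lambda)-\lambda f(x^2y^2;\lambda)
 =\sum_{m\ge p>0}\frac1{m^2(p-\lambda)}.
\]
The coefficient of $1/(p-\lambda)$ on the right is $\zeta(2)$ for $p=1$,
and it drops by $p^{-2}$ when $p$ is increased by one. In each of the first
two terms on the left, the coefficient is $p^{-2}$, by the sum formula of
depth two. So in $f(x^2y^2;\lambda)$ it is
\[
 \frac{2}{p^3}+\frac1p\sum_{0<m<p}\frac1{m^2}-\frac{\zeta(2)}p .
\]
Dividing by $p-\lambda$ and summing over $p$, we find
\begin{equation}\label{eq.ex}
 f(x^2y^2;\lambda)=2F(3;\lambda)+F(1,2;\lambda)-\zeta(2)F(1;\lambda).
\end{equation}
The general case has the same shape: the MZVs are the initial values of a
recursion in $p$, and the $F$'s come from iterating it.

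\subsection{Main results and organization}

The theorem to be proved is the following.

\begin{OU}[{\cite[Theorem 1]{OU}}]
For every admissible word $w$ there are finitely many numbers
$\alpha_j\in\Q$, words $v_j\prec w$ and indices $\bfc_j$ such that
\[
 f(w;\lambda)=\sum_j\alpha_j\,\zeta(v_j)F(\bfc_j;\lambda),\qquad
 g(w;\lambda)=\sum_j\alpha_j\,\zeta(\tau v_j)G(\bfc_j;\lambda).
\]
Through these identities, the reduced Ohno relation implies the whole Ohno
relation.
\end{OU}

As in the examples of \cite[\S5.2]{OU}, an index may occur more than once
among the $\bfc_j$. Our Theorem~\ref{thm.main} is this statement with a
formula for the coefficients, which were left undetermined in
\cite[\S6]{OU}, and with $\alpha_j\in\Z$. We assume neither the duality
formula nor the Ohno relation.

The original proof starts from a difference relation in $\lambda$. An
inverse Mellin transform turns it into a differential-integral relation of
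order $s$. This is solved in multiple polylogarithms by reducing iterated
integrals with poles of higher order, and the solution is transformed back.
We keep the difference relation, and replace all the later steps by one
count: deleting two adjacent letters of a word lowers the number of
occurrences of $xy$ by at most one. It puts the relation in a form that can
be iterated directly (Lemma~\ref{lem.height}). We also replace the long
proof of the difference relation by a few identities between summation
operators.

The difference relation, the partial fraction expansion and the use of
periodicity are due to Okuda and Ueno \cite{OU0,OU}; all that we need is
proved below. The Ohno relation itself has several later proofs, such as
the very short one of Seki and Yamamoto \cite{SY} and that of Hirose and
Sato \cite{HS}. They concern the equality $f=g$, and we know of no proof of
the expansion in the $F$'s other than the original one. The residues
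studied here are, up to normalization, the Dirichlet coefficients of the
function of Hirose, Murahara and Onozuka \cite{HMO}. A recursion close to
ours, with the same two conditions on subsets as in \eqref{eq.subsets}, was
used by Hirose, Maesaka, Seki and Watanabe \cite{HMSW} to expand certain
finite sums in multiple harmonic sums with integer coefficients. Generating
multiple harmonic sums by an ordered product is standard; see for instance
\cite[\S2]{M}.

Section~\ref{sec.gen} derives the recursion for the residues.
Section~\ref{sec.red} treats $F$ and $G$ and states Theorem~\ref{thm.main},
which is proved in Section~\ref{sec.proof}. The difference relation is
proved in Section~\ref{sec.diff}.

\section{The generating functions and their residues}\label{sec.gen}

\subsection{Operators on words}

Let $V$ be the free $\Z$-module on the admissible words, and let $\pi$ be
the linear map which discards all other words. Put
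\[
 \xi:=1-\lambda x,\qquad
 P:=x+\xi y=x+y-\lambda xy,\qquad
 Q:=x+y\xi=x+y-\lambda yx .
\]
For $w$ as in \eqref{eq.word}, write $w_i:=x^{a_i-1}y^{b_i-1}$. Let
$\delta$ be $0$ if $a_1=1$ and $1$ otherwise, and let $\epsilon$ be $0$ if
$b_s=1$ and $1$ otherwise.

\begin{defn}
The endomorphisms $L=L(\lambda)$ and $R=R(\lambda)$ of
$V[\lambda^{\pm1}]$ are given by
\begin{align*}
 Lw&:=\pi\bigl(x^{a_1-1}Py^{b_1-1}\dotsm x^{a_s-1}Py^{b_s-1}\bigr),\\
 Rw&:=-\lambda^{-1}(\delta-\lambda x)\,w_1Qw_2\dotsm Qw_s\,
      (\epsilon-\lambda y).
\end{align*}
The linear map $E\colon V\to V\oplus\Z\emptyset$ is given by
$E(xy):=-\emptyset$ and, for $w\ne xy$, by the coefficient of
$-\lambda^{-1}$ in $Rw$:
\[
 Ew:=\delta\epsilon\,w_1(x+y)w_2\dotsm(x+y)w_s .
\]
\end{defn}

Since $\tau$ fixes $P$ and $Q$, it commutes with $L$ and $R$. All words in
$Ew$ are $\prec w$.

\begin{lem}\label{lem.height}
The map $L$ is invertible, and
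\[
 L^{-1}=\sum_{k\ge1}\frac{A_k}{\lambda^k},\qquad
 K:=L^{-1}R=1+\sum_{k\ge1}\frac{B_k}{\lambda^k}
\]
with endomorphisms $A_k,B_k$ of $V$. Both sums are finite on each word $w$.
The words in $A_kw$ are $\preceq w$, and those in $B_kw$ are $\prec w$.
\end{lem}

\begin{proof}
Number the exponents $a_1,b_1,\dots,a_s,b_s$ from $1$ to $2s$. For
$D\subset\{1,\dots,2s\}$, let $w_D$ be obtained by lowering by one each
exponent whose number is in $D$; put $w_D=0$ if the first or the last
exponent becomes zero. Multiplying out gives
\begin{equation}\label{eq.subsets}
 Lw=\sum_{\substack{D\not\supset\{2i-1,2i\}\\ \text{for all }i}}
      (-\lambda)^{s-|D|}w_D,\qquad
 Rw=\sum_{\substack{D\not\supset\{2i,2i+1\}\\ \text{for all }i}}
      (-\lambda)^{s-|D|}w_D .
\end{equation}
Let $\hgt(v)$ be the number of occurrences of $xy$ in a word $v$, so that
$\hgt(w)=s$. Deleting one letter lowers $\hgt$ by at most one. So does
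deleting two adjacent letters: they meet two occurrences only as the middle
of $xyxy$, and then a new occurrence appears. Hence, if $w_D\neq0$, then
$\hgt(w_D)\ge s-|D|$, and the inequality is strict when $D$ contains two
consecutive numbers. The sets $D$ without consecutive numbers cancel in
$Rw-Lw$. With $\hat v:=(-\lambda)^{\hgt(v)}v$ for admissible $v$, this says
\[
 Lw\in\hat w+\sum_{v\prec w}\Z[\lambda^{-1}]\,\hat v,\qquad
 Rw-Lw\in\lambda^{-1}\sum_{v\prec w}\Z[\lambda^{-1}]\,\hat v .
\]
By the first formula $L$ is triangular and invertible, and by induction
$L^{-1}\hat w\in\sum_{v\preceq w}\Z[\lambda^{-1}]\,v$. Now apply $L^{-1}$
to $w=(-\lambda)^{-s}\hat w$ and to the second formula.
\end{proof}

\subsection{Properties of the generating functions}

From now on $\phi$ denotes either $f$ or $g$. The first property is
\cite[Proposition 1]{OU}, with an extra term that is needed for $w=xy$.
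We prove it in Section~\ref{sec.diff}.

\begin{prop}\label{prop.diff}
For every admissible word $w$ and $\lambda\notin\Z$,
\[
 \phi\bigl(L(\lambda+1)w;\lambda+1\bigr)
 -\phi\bigl(R(\lambda)w;\lambda\bigr)=
 \begin{cases}1/\lambda&\text{if }w=xy,\\0&\text{otherwise.}\end{cases}
\]
\end{prop}

The second is \cite[Proposition 2]{OU}. We use the same estimate, whose
idea is credited to Mordell in \cite{OU0}.

\begin{prop}\label{prop.partial}
For every admissible word $w$ there are numbers $r_p(w)$, depending on
$\phi$, such that $\sum_p|r_p(w)|/p<\infty$ and
\[
 \phi(w;\lambda)=\sum_{p=1}^\infty\frac{r_p(w)}{p-\lambda}.
\]
\end{prop}

\begin{proof}
It suffices to treat $f$. In \eqref{eq.f}, substitute
\[
 \prod_{i=1}^n\frac1{m_i-\lambda}
 =\sum_{j=1}^n\frac1{m_j-\lambda}\prod_{i\ne j}\frac1{m_i-m_j}
\]
and collect the terms with $m_j=p$. To see that the resulting series
converges absolutely, put $d_i=m_i-m_{i+1}$, with $m_{n+1}=0$. Then
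$m_j\prod_{i\ne j}|m_i-m_j|\ge d_1\dotsm d_n$ and
$m_1^{k_1-1}\ge(d_1\dotsm d_n)^{1/n}$, while
$\sum(d_1\dotsm d_n)^{-1-1/n}<\infty$.
\end{proof}

We regard $r_p$ as a linear form on $V\otimes\Q$.

\begin{cor}\label{cor.rec}
For $w\in V$ and $p\ge1$,
\[
 r_1\bigl(L(1)w\bigr)=\phi(Ew;0),\qquad
 r_{p+1}\bigl(L(p+1)w\bigr)=r_p\bigl(R(p)w\bigr).
\]
\end{cor}

\begin{proof}
Take residues at $\lambda=0$ and at $\lambda=p$ in
Proposition~\ref{prop.diff}.
\end{proof}

\section{Explicit reduction of the Ohno relation}\label{sec.red}

For an index $\bfc=(c_1,\dots,c_n)$, put
\[
 h_\bfc(p):=\sum_{p=m_1>\dots>m_n>0}\frac1{m_1^{c_1}\dotsm m_n^{c_n}} .
\]
The next proposition takes the place of \cite[Proposition 3 and
Corollary 1]{OU}. Like those, it uses the difference relation only for
words with $b_1=\dots=b_s=1$.

\begin{prop}\label{prop.FG}
Both $F(\bfc;\lambda)$ and $G(\bfc;\lambda)$ are equal to
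$\sum_{p\ge1}h_\bfc(p)/(p-\lambda)$.
\end{prop}

\begin{proof}
For $F$, use $(m^{1-c}-\lambda m^{-c})/(m-\lambda)=m^{-c}$ in
\eqref{eq.f}. For $G$, note that
\[
 z_\bfc=x\cdot x^{c_1-1}(Q-x)x^{c_2-1}\dotsm(Q-x)x^{c_n-1}\cdot y .
\]
So it is enough to show that $f-g$ vanishes on $xvy$ for each monomial
$v=x^{a_1-1}Qx^{a_2-1}\dotsm Qx^{a_s-1}$ in $x$ and $Q$. We use induction
on the number of factors of $v$, starting from $\tau(xy)=xy$.

Let $v=xv'$ or $v=Qv'$, and take $w=x^{a_1}y\dotsm x^{a_s}y$. In $Lw$ the
last $P$ may be replaced by $\xi y$. Since $P\xi=\xi Q$, we get
\[
 Lw=\pi(\xi vy)=xv'y-\lambda xvy,\qquad Rw=\delta\,xv'y-\lambda xvy .
\]
By Proposition~\ref{prop.diff} and the induction hypothesis, the function
$\lambda\cdot(f-g)(xvy;\lambda)$ has period $1$. On $\re\lambda\le0$ it has
no poles and grows at most polynomially, because $|m-\lambda|\ge m$ there.
By periodicity and Liouville's theorem it is a periodic polynomial, hence
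a constant. Its value at $\lambda=0$ is $0$.
\end{proof}

\begin{thm}\label{thm.main}
For an index $\bfc=(c_1,\dots,c_n)$, put
$T_\bfc:=E\,B_{c_n}\dotsm B_{c_2}A_{c_1}$. Let $w$ be an admissible word.
Then $T_\bfc w$ is a $\Z$-linear combination of words $v\prec w$, it is zero
for all but finitely many $\bfc$, and
\begin{equation}\label{eq.main}
 f(w;\lambda)=\sum_\bfc\zeta(T_\bfc w)\,F(\bfc;\lambda),\qquad
 g(w;\lambda)=\sum_\bfc\zeta(\tau T_\bfc w)\,G(\bfc;\lambda).
\end{equation}
Through these identities, $F=G$ implies $f=g$.
\end{thm}

\section{Proof and examples of Theorem~\ref{thm.main}}\label{sec.proof}

\subsection{Proof of Theorem~\ref{thm.main}}

The assertions about $T_\bfc w$ follow from Lemma~\ref{lem.height}, since
$E$ and every $B_k$ lower words strictly. By Corollary~\ref{cor.rec}, the
linear forms $\rho_p:=r_p\circ L(p)$ satisfy
\[
 \rho_1(w)=\phi(Ew;0),\qquad \rho_{p+1}=\rho_p\circ K(p).
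\]
Therefore $r_p=\rho_1\circ K(1)K(2)\dotsm K(p-1)L(p)^{-1}$. Multiplying out
the expansions of Lemma~\ref{lem.height}, we have
\[
 K(1)\dotsm K(p-1)L(p)^{-1}
 =\sum_\bfc\ \sum_{0<m_n<\dots<m_2<p}
   \frac{B_{c_n}}{m_n^{c_n}}\dotsm\frac{B_{c_2}}{m_2^{c_2}}\,
   \frac{A_{c_1}}{p^{c_1}},
\]
and so
\[
 r_p(w)=\sum_\bfc\phi(T_\bfc w;0)\,h_\bfc(p).
\]
Divide by $p-\lambda$ and sum over $p$. Since $f(v;0)=\zeta(v)$ and
$g(v;0)=\zeta(\tau v)$, Propositions~\ref{prop.partial} and~\ref{prop.FG}
give both identities in \eqref{eq.main}.

Finally, suppose that $F=G$, and by induction that $f=g$ on all words
$v\prec w$. Setting $\lambda=0$ gives $\zeta(v)=\zeta(\tau v)$ for these
words. Thus the two sums in \eqref{eq.main} agree term by term, and
$f(w;\lambda)=g(w;\lambda)$.\qed

\subsection{Examples of Theorem~\ref{thm.main}}

The definitions give the following values.
\[
\renewcommand{\arraystretch}{1.25}
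\begin{array}{c|l|c|c}
 w& L^{-1}w& Kw-w& Ew\\ \hline
 xy&-\lambda^{-1}xy&0&-\emptyset\\
 x^2y&-\lambda^{-1}x^2y-\lambda^{-2}xy&0&0\\
 xy^2&-\lambda^{-1}xy^2-\lambda^{-2}xy&0&0\\
 x^2y^2&-\lambda^{-1}x^2y^2-\lambda^{-2}(x^2y+xy^2)-2\lambda^{-3}xy
   &\lambda^{-2}xy&xy\\
 xyxy&\lambda^{-2}(xyxy-x^2y-xy^2)-\lambda^{-3}xy&\lambda^{-1}xy&0
\end{array}
\]
For $w=x^2y^2$ the nonzero coefficients are $T_{(1)}w=-xy$,
$T_{(1,2)}w=\emptyset$ and $T_{(3)}w=2\,\emptyset$, which is \eqref{eq.ex}.
With $\lambda$ omitted, the other rows give
\[
 f(xy)=F(1),\quad f(x^2y)=f(xy^2)=F(2),\quad f(xyxy)=F(3)-F(2,1),
\]
in agreement with \cite[\S5.2]{OU}.

\medskip
\noindent\textbf{Discussions.}\quad
Proposition~\ref{prop.FG} contains the reduced Ohno relation, so the
argument also proves the Ohno relation unconditionally. The maps $T_\bfc$
commute with $\tau$, because $L$, $R$ and $E$ do. This accounts for a
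symmetry visible in the list of \cite[\S5.2]{OU}: passing from $w$ to
$\tau w$ only dualizes the MZVs in the expansion. We do not address the
conjecture on the harmonic product in \cite[\S6]{OU}.

\section{Proof of the difference relation}\label{sec.diff}

Since $L$ and $R$ commute with $\tau$, it is enough to prove
Proposition~\ref{prop.diff} for $f$. Fix $\lambda\notin\Z$. We let $x$, $y$
and one more operator $J$ act on sequences $u=(u_m)_{m\ge0}$ by
\[
 (xu)_m=\frac{u_m}m,\qquad
 (yu)_m=\frac1{m-\lambda}\sum_{k<m}u_k,\qquad
 (Ju)_m=\frac1{m-\lambda}\sum_{k\le m}u_k,
\]
where $(xu)_0:=0$. Note that $(yu)_0=0$ as well. Let $e=(1,0,0,\dots)$.
Words ending with $x$ annihilate $e$, and
\[
 f(v;\lambda)=\sum_m(ve)_m\qquad\text{for admissible }v.
\]
For every word $v$ we have $(ve)_m=O(m^{-1}\log^Nm)$ for some $N$. Write
$y_+$ and $P_+$ for the operators $y$ and $P$ with $\lambda+1$ in place of
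$\lambda$, so that
\begin{equation}\label{eq.shift}
 (y_+u)_0=0,\qquad (y_+u)_{m+1}=(Ju)_m .
\end{equation}

\begin{lem}\label{lem.op}
We have $Jy_+=yJ$ and $P_+=P$. If $u_0=0$, then $Pu=\xi Ju$ and
$Qu=J\xi u$.
\end{lem}

\begin{proof}
The first identity follows by summing \eqref{eq.shift}. In the others, both
sides vanish at $m=0$. For $m\ge1$, $\xi$ multiplies the $m$-th term by
$(m-\lambda)/m$. Hence $(Pu)_m=(u_0+\dots+u_m)/m=(\xi Ju)_m$, which does not
involve $\lambda$, and $(J\xi u)_m=u_m/m+(y\xi u)_m=(Qu)_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.diff}]
Put $W_i:=x^{a_i-1}P_+y_+^{\,b_i-1}$. By Lemma~\ref{lem.op},
\[
 W_iu=\xi w_iJu\qquad\text{if $u_0=0$ or $b_i\ge2$}.
\]
We have $W_se=\xi w_s(y-\epsilon/\lambda)e$: for $b_s\ge2$ because
$Je=(y-1/\lambda)e$, and for $b_s=1$ because $Pe=\xi ye$. Apply
$W_{s-1},\dots,W_1$ in turn, each time replacing $J\xi$ by $Q$. This gives
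\begin{equation}\label{eq.key}
 W_1\dotsm W_s\,e=\xi U,\qquad
 U:=w_1Qw_2\dotsm Qw_s\,(y-\epsilon/\lambda)\,e .
\end{equation}
If $a_1\ge2$, the sums over $m$ of the two sides are
$f(L(\lambda+1)w;\lambda+1)$ and $f(R(\lambda)w;\lambda)$, and we are done.

If $a_1=1$, the left side of \eqref{eq.key} is $P_+u$ with
$u:=y_+^{\,b_1-1}W_2\dotsm W_se$. Before summing we must remove $y_+u$ from
the left side, because of $\pi$, and $U$ from the right side, because
$\delta=0$. Thus
\[
 f\bigl(L(\lambda+1)w;\lambda+1\bigr)-f\bigl(R(\lambda)w;\lambda\bigr)
 =\sum_m(U-y_+u)_m .
\]
If $w\ne xy$, then $u_0=0$, so $\xi U=Pu=\xi Ju$, and $U=Ju$ since $\xi$ is
injective. By \eqref{eq.shift} the sum telescopes to $\lim U_m=0$. If
$w=xy$, then $u=e$ and $U=ye$, and the sum is
\[
 \sum_{m\ge1}\Bigl(\frac1{m-\lambda}-\frac1{m-1-\lambda}\Bigr)
 =\frac1\lambda .\qedhere
\]
\end{proof}

\end{document}
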